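\documentclass[10pt,reqno,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\mC}{\mathcal C}
\newcommand{\mF}{\mathcal F}
\newcommand{\mI}{\mathcal I}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\mR}{\mathcal R}
\newcommand{\mU}{\mathcal U}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\se}{\mathsf e}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\renewcommand{\th}{\vartheta}
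\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}

\title{Rotating traveling waves on a capillary liquid drop\\
in the optimal range of the angular momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We study nearly spherical rotating waves of a three-dimensional irrotational drop with
capillarity. Baldi, La Manna and La Scala proved that $n$ orbits of waves bifurcate from every
eigenvalue $\om_0$ of multiplicity $n$, for angular momentum $a$ below an unspecified threshold
depending on $\om_0$. We prove that nearly spherical waves with angular velocity near $\om_0$
exist for all $a<\e/\om_0$, with $\e$ independent of the eigenvalue, and that this range is
optimal up to the value of $\e$. The number of orbits is at least $\max\{n,\e\om_0^4\}$.
In particular, every small $a$ is the angular momentum of at least $c\,a^{-4}$ orbits of nearly
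spherical waves.

The proof continues more than two thirds of the linear modes up to an energy independent of the
mode. It relies on a Morse index that is constant along the branches and on a monotonicity
formula that prevents concentration. We also show that all the modes with eigenvalue at most
$\om_*$ give distinct waves for $a\le\e\om_*^{-5}$, and that for small $a$ these waves can be
chosen analytic in a fractional power of $a$, whatever the multiplicities.

\tableofcontents

\section{Introduction and main results}

We consider a drop of ideal fluid which moves without vorticity and is held together by surface
tension. The density and the capillarity coefficient are normalized to $1$. A rotating traveling
wave is a motion that looks steady in a frame turning around the $x_3$ axis with constant angular
velocity $\om$. In that frame the fluid occupies the region
\[
\Om=\{rx:\ x\in\S^2,\ 0\le r<1+\eta(x)\},
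\]
and the velocity potential $\Phi$ satisfies
\begin{equation}\label{syst}
\begin{aligned}
\Delta\Phi&=0&&\text{in }\Om,\\
\pa_\nu\Phi+\om(x_1\nu_2-x_2\nu_1)&=0&&\text{on }\pa\Om,\\
H_\Om+\tfrac12|\nabla\Phi|^2+\om\mM\Phi&=2&&\text{on }\pa\Om.
\end{aligned}
\end{equation}
Here $\nu$ is the outer normal, $H_\Om$ is the sum of the principal curvatures, and
$\mM=x_1\pa_{x_2}-x_2\pa_{x_1}$. In terms of $\eta$ and $\beta(x)=\Phi((1+\eta(x))x)$,
\eqref{syst} is the rotating wave system of \cite{BJL,BLL}. With the sign convention used there,
the angular momentum is
\[
\mI=\int_{\S^2}(1+\eta)^2(\mM\eta)\,\beta\,d\sigma .
\]

Adding a constant to $\Phi$, or translating the drop along the axis, turns a solution into
another one. To avoid counting these copies, we call \emph{wave} a classical solution of
\eqref{syst} such that
\begin{equation}\label{normal}
\int_{\S^2}\beta\,d\sigma=0,\qquad \int_{\S^2}(1+\eta)^3x_3\,d\sigma=0 .
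\end{equation}
The second integral equals $3\int_\Om x_3/|x|\,dx$, which is strictly monotone under vertical
translations. The \emph{orbit} of a wave is the set of its rotations around the axis.

The unit ball at rest solves \eqref{syst} for every $\om$. We call \emph{mode} a pair of
integers $(\ell,m)$ with $\ell\ge2$ and $1\le m\le\ell$. Its \emph{eigenvalue} is
\[
\om_{\ell,m}=\frac{\sqrt{\ell(\ell-1)(\ell+2)}}{m}\ \ge\sqrt\ell .
\]
The \emph{multiplicity} of an eigenvalue is the number of modes sharing it. We list the
eigenvalues with multiplicity as $\sqrt2=\om_1\le\om_2\le\dots$, and we denote by $\mN(\om)$ the
number of those not exceeding $\om$. Counting lattice points gives, for $0\le t_1<t_2\le1$ and
$\om\to\infty$,
\begin{equation}\label{weyl}
\#\{(\ell,m):\ \om_{\ell,m}\le\om,\ t_1\le m/\ell\le t_2\}
=\big(t_2^5-t_1^5+o(1)\big)\frac{\om^4}{10}.
\end{equation}
In particular $\mN(\om)\sim\om^4/10$.

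Bifurcation from simple eigenvalues was proved by Baldi, Julin and La Manna \cite{BJL}.
Baldi, La Manna and La Scala \cite[Theorem 1.1]{BLL} treated an eigenvalue $\om_0$ of arbitrary
multiplicity $n$. They found $a_0>0$ such that each $a\in(0,a_0)$ is the angular momentum of at
least $n$ orbits of solutions at distance $O(\sqrt a)$ from $(\om_0,0)$. Their threshold $a_0$
comes from the implicit function theorem at $\om_0$, so it depends on the distance from $\om_0$
to the other eigenvalues, and no estimate of it is given. Our main result finds the largest
possible range of $a$, and raises the number of orbits.

\begin{theorem}\label{thm:main}
There exist $\delta_0,C>0$ such that for every $\delta\in(0,\delta_0]$ there is $\e>0$ with the
following property. Let $\om_0$ be any eigenvalue, and let $n$ be its multiplicity.

$(i)$ For every $a\in(0,\e/\om_0)$ there are at least $\max\{n,\e\om_0^4\}$ distinct orbits of
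waves with
\begin{equation}\label{main.est}
\mI=a,\qquad \|\eta\|_{C^1(\S^2)}+|\om/\om_0-1|\le\delta .
\end{equation}

$(ii)$ For $a>C\delta^2/\om_0$ no wave satisfies \eqref{main.est}.
\end{theorem}

Theorem \ref{thm:main} is deduced from two results which attach waves to individual modes.
The first one concerns all the modes.

\begin{theorem}\label{thm:all}
There exist absolute constants $\e_0,C>0$ such that, for all $\om_*\ge\sqrt2$ and
$0<a\le\e_0\om_*^{-5}$, there are waves $(\om^{(j)},\eta^{(j)},\beta^{(j)})$,
$j=1,\dots,\mN(\om_*)$, in pairwise distinct orbits, with $\mI=a$ and
\[
\|\eta^{(j)}\|_{C^1(\S^2)}+|\om^{(j)}/\om_j-1|\le C\sqrt{a\,\om_*^5}.
\]
Moreover there are an integer $p\ge1$ and $a_1>0$, depending on $\om_*$, such that for
$a<a_1$ these waves can be chosen as convergent power series in $a^{1/p}$, with values in
$\R\times C^2(\S^2)\times C^2(\S^2)$.
\end{theorem}

The second one gives a much longer range for the modes with $\ell<2^{1/3}m$.

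\begin{theorem}\label{thm:single}
For all $\gamma,\delta\in(0,\frac12)$ there exist $m_*,\e>0$ with the following property.
For every mode with $m\ge m_*$ and $\ell^3\le(2-\gamma)m^3$ there is a connected set
$\mC_{\ell,m}$ of waves, bifurcating from $(\om_{\ell,m},0)$, on which
\[
\|\eta\|_{C^1(\S^2)}+|\om/\om_{\ell,m}-1|\le\delta
\]
and on which $\mI$ takes every value in the interval
\[
0<a<\e\,(\ell-m+1)\,\om_{\ell,m}^{-3}.
\]
These drops have $m$-fold rotational symmetry and are even in $x_2$. Waves in different sets
$\mC_{\ell,m}$ belong to different orbits.
\end{theorem}

For these modes $\om_{\ell,m}^2$ is comparable to $m$. So, when $\ell-m\ge\gamma m$, the
interval has length of order $1/\om_{\ell,m}$, and this is optimal by
Theorem \ref{thm:main}$(ii)$.

\begin{corollary}\label{cor:count}
For every $\delta>0$ there is $\e>0$ such that, if $a>0$ and $1/\e\le\om_*\le\e/a$, then there
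are at least $\frac23\mN(\om_*)$ orbits of waves with $\mI=a$, $0<\om\le\om_*$ and
$\|\eta\|_{C^1}\le\delta$. In particular, for small $a$, at least $c(\delta)\,a^{-4}$ orbits of
waves have $\mI=a$ and $\|\eta\|_{C^1}\le\delta$.
\end{corollary}

Compared with \cite[Theorem 1.1]{BLL}, these results give the following.
\begin{itemize}
\item[-] The unspecified threshold $a_0$ becomes $\e/\om_0$, which is optimal up to the constant.
\item[-] The lower bound $n$, which never exceeds $\om_0^2$, becomes $\max\{n,\e\om_0^4\}$.
The number of nearly spherical waves with a given small angular momentum, which tends to infinity
by \cite{BLL} at no specified rate, is at least of order $a^{-4}$.
\item[-] In \cite{BLL} the waves depend analytically on $a$ only for $n=1$. Here they lie on $n$
analytic curves for every $n$.
\end{itemize}
Theorem \ref{thm:all} with $\om_*=\om_0$ contains the $n$ orbits of \cite{BLL}. The bounds in
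higher Sobolev norms stated there follow by elliptic regularity.

Two limitations should be stated. First, for large $\om_0$ the waves counted in
Theorem \ref{thm:main} come from the modes with eigenvalue near $\om_0$, not only from those with
eigenvalue exactly $\om_0$. For a single mode with $\ell^3\ge2m^3$ we only obtain the range of
Theorem \ref{thm:all}, and we do not know whether $\frac23$ can be replaced by $1-o(1)$ in
Corollary \ref{cor:count}. Second, we do not prove that the interval in
Theorem \ref{thm:single} is optimal when $\ell-m=o(m)$.

\bigskip

\emph{Sketch of the proof.}
In Section \ref{sec:var} we use variables in which the angular momentum is exactly quadratic
and the nonlinear term does not contain $\om$. In Section \ref{sec:LS} we reduce the problem to
all the modes with eigenvalue below $4\om_*$ at once, so that no spectral gap is needed. A minimax
argument then proves Theorem \ref{thm:all}.

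For Theorem \ref{thm:single} we work with $m$-fold symmetric waves. The condition
$\ell^3<2m^3$ means that only the first harmonic in the longitude can oscillate in the latitude.
Its amplitude $v$ controls the part of the solution that depends on the longitude, and it solves
a perturbed second order ordinary differential equation (Sections
\ref{sec:lin}--\ref{sec:ode}). Consequently a certain quadratic form attached to the wave always
has a one-dimensional kernel. Its Morse index labels the branch and keeps $\om$ near
$\om_{\ell,m}$. Sections \ref{sec:flux} and \ref{sec:conc} prove that the slope stays small as
long as the energy does, and Section \ref{sec:cont} concludes by degree theory.

\medskip

\emph{Difficulties in the proof.}
At fixed energy the slope is not controlled by any Sobolev inequality uniformly in $m$. Since the
nonlinearity is focusing, one must exclude that a small amount of energy concentrates in a few
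bands of width $1/m$ around some parallels. We do it with the flux of momentum across a parallel.
This flux is small when the energy is small, and it increases from the pole towards the equator.
A steep band cannot occur where $v$ oscillates linearly, because there it would carry a large flux.
A steep band elsewhere, away from the equator, makes the flux positive, and a positive flux forces
more and more bands to appear, until the energy is no longer small.

\medskip

\emph{Related literature about the drop.}
Besides \cite{BJL,BLL}, rotating waves have been studied on planar drops, where both local
\cite{LS1,LS2} and global \cite{MW,Vort} bifurcation are known. To our knowledge, no earlier
result for the three-dimensional drop is uniform in the eigenvalue.

\medskip

\emph{Related literature about the method.}
Section \ref{sec:LS} is a quantitative form of the argument of Weinstein \cite{W} and Moser
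\cite{Mo}, which was brought to water waves by Craig and Nicholls \cite{CN} and to the drop in
\cite{BLL}. See \cite{BBM,HTW} for recent local and global results on three-dimensional waves
over a plane. Labelling branches by a Sturm--Liouville count goes back to Rabinowitz \cite{Ra}.
Treating the latitude as a time variable is an instance of spatial dynamics, see \cite{GM}.
The growth of the flux along a train of bands is analogous to the adiabatic description of highly
oscillatory solutions of the one-dimensional nonlinear Schr\"odinger equation, see \cite{FMT}
and its references. The decay estimates follow Agmon's method \cite{Ag}.

\section{Notations and preliminaries}\label{sec:prelim}

We write $B$ for the unit ball when it is a domain of integration, and $\varphi_{\ell,m}$,
$|m|\le\ell$, for the real orthonormal spherical harmonics, with
$\mM\varphi_{\ell,m}=-m\varphi_{\ell,-m}$. The letters $c,C$ denote positive constants which may
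change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. The constants are absolute in
Sections \ref{sec:var} and \ref{sec:LS}, and afterwards they depend only on $\gamma$ unless stated
otherwise. Besides Schauder estimates \cite{GT} and the Crandall--Rabinowitz theorem \cite{CR},
we use the following facts.

\medskip\noindent
\underline{Benci index} \cite{Be,MaW}.
Let the circle act orthogonally on a Euclidean space, fixing no nonzero vector. The unit sphere
of an invariant subspace of dimension $2j$ has index $j$. A compact invariant subset of the unit
sphere with index at least $j$ meets the orthogonal complement of every invariant subspace of
dimension $2j-2$. Let $f$ be smooth and invariant on an open invariant subset of the unit sphere,
with $\{f\le b\}$ compact. Then those levels
$c_j=\inf\{\max_Af:\operatorname{ind}A\ge j\}$ which are smaller than $b$ are critical, and a
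repeated level carries infinitely many critical orbits.

\medskip\noindent
\underline{Curve selection} \cite{Lo}.
If a point $x_0$ is in the closure of a semianalytic set $A\subset\R^d$, there is an analytic
curve $x(t)$, $|t|<1$, with $x(0)=x_0$ and $x(t)\in A$ for $t>0$.

\medskip\noindent
\underline{Degree modulo two} \cite{Sm}.
Smooth Fredholm maps are locally proper. If such a map $G$ has index zero and is proper on the
closure of an open set $O$, then the parity of the number of preimages in $O$ of a regular value
is constant on each component of the complement of $G(\pa O)$.

\medskip\noindent
\underline{Separation lemma} \cite{Wh}.
In a compact metric space, if the component of a point misses a closed set, then some compact
open neighbourhood of that point misses it too.

\section{Variational formulation of the problem}\label{sec:var}

We use Luke's Lagrangian \cite{Lu} and a volume coordinate, compare \cite[Lemma 3.4]{BJL}. Set
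\[
\varrho=1+\eta,\qquad \zeta=\tfrac13(\varrho^3-1),\qquad
\phi(rx)=\Phi(r\varrho(x)x),\qquad U=(\zeta,\phi).
\]
For $x\in\S^2$ define
\[
DU(x)=\big(\zeta(x),\nabla_{\S^2}\zeta(x),\,r\mapsto\nabla\phi(rx)\big)\in
\mathbb H:=\R\times\R^3\times L^2((0,1),r^2dr;\R^3),
\]
and let $\|U\|=\|DU\|_{L^2(\S^2;\mathbb H)}$. Then
$\mI=\int_{\S^2}\phi\,\mM\zeta\,d\sigma=-\int_\Om\mM\Phi\,dx$. Consider
\[
\mL_\om(U)=\mathrm{Area}(\pa\Om)-2\,\mathrm{Vol}(\Om)-\frac{4\pi}3
+\frac12\int_\Om|\nabla\Phi|^2dx-\om\mI .
\]
Stationarity in $\phi$ is the Neumann problem formed by the first two lines of \eqref{syst}.
When it holds, Hadamard's formula shows that the $L^2(\S^2)$ gradient of $\mL_\om$ in $\zeta$ is
\begin{equation}\label{def.F}
\mF(\om,\zeta)(x)=\big(H_\Om-2+\tfrac12|\nabla\Phi|^2+\om\mM\Phi\big)(\varrho(x)x).
\end{equation}
So the solutions of \eqref{syst} are the critical points of $\mL_\om$. Changing variables, we get
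$\mL_\om=\mQ_\om+\mR$, where
\begin{gather*}
\mQ_\om(U)=\frac12\int_{\S^2}(|\nabla_{\S^2}\zeta|^2-2\zeta^2)\,d\sigma
+\frac12\int_B|\nabla\phi|^2dx-\om\mI,\qquad
\mR(U)=\int_{\S^2}\sR(DU)\,d\sigma,
\end{gather*}
and, with $\varrho=(1+3z)^{1/3}$,
\begin{equation}\label{def.R}
\begin{aligned}
\sR(z,p,g)={}&\sqrt{\varrho^4+\varrho^{-2}|p|^2}-1-2z+z^2-\tfrac12|p|^2\\
&+\frac12\int_0^1\Big(\varrho\,\big|g-\varrho^{-3}\la g,x\ra p\big|^2-|g|^2\Big)r^2dr .
\end{aligned}
\end{equation}
The function $\sR$ is analytic near $0\in\mathbb H$ and vanishes there to third order. We denote
by $\sR_3,\sR_4$ its homogeneous parts of degree three and four.

\begin{lemma}\label{lem:necessary}
If $\delta$ is small, every solution with $\|\eta\|_{C^1}\le\delta$ satisfies
$0\le\om\mI\le C\delta^2$.
\end{lemma}

\begin{proof}
The derivative of $\mL_\om$ in the direction $(0,\phi)$ gives
$\om\mI=\int_\Om|\nabla\Phi|^2\ge\frac12\int_B|\nabla\phi|^2$. The derivative in the direction
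$(\zeta,0)$ gives, by \eqref{def.R}, $\om\mI\le C\delta^2+C\delta\int_B|\nabla\phi|^2$.
\end{proof}

\section{Uniform Lyapunov--Schmidt decomposition}\label{sec:LS}

In this section we prove Theorem \ref{thm:all}. We work in
$H^1(\S^2)\times H^1(B)/\R$, we set $N=\om_*^2$, and we use, together with $\|\cdot\|$, the norm
\[
|U|_N=N\,\|(1-N^{-2}\Delta_{\S^2})^2U\| ,
\]
where $\Delta_{\S^2}$ acts on the angular variable of both components.

\begin{lemma}\label{lem:algebra}
One has $\|DU\|_\infty\le C|U|_N$. On a ball $\{|U|_N<c\}$ the gradient $\nabla\mR$ with respect
to $\|\cdot\|$ is analytic for the norm $|\cdot|_N$, and $\nabla^2\mR(U)$ has operator norm at
most $C|U|_N$ in both norms.
\end{lemma}

\begin{proof}
For a Hilbert valued function $F$ on $\S^2$, the quantity
$N\|(1-N^{-2}\Delta_{\S^2})^2F\|_{L^2}$ is the $H^4$ norm of $F$ transported to the sphere of
radius $N$. These spheres have uniformly bounded geometry. So, with constants independent of $N$,
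this norm controls $\|F\|_\infty$, it is submultiplicative for bounded bilinear maps, and
multiplication by a coordinate $x_i$ is bounded.

The norm is uniformly equivalent to $\sum_{i\le4}N^{1-i}\|Z^iF\|_{L^2}$, where $Z^i$ runs over
the products of $i$ generators of $SO(3)$. It remains so if the rotations also act on the vector
components of $\mathbb H$, because this adds constant matrices to the generators. For this action
$D$ and its adjoint $D^*$ are equivariant, hence uniformly bounded in the stronger norms. The
lemma now follows from $\nabla\mR(U)=D^*\sR'(DU)$ and the power series of \eqref{def.R}.
\end{proof}

We restrict $\mL_\om$ to the hyperplane $\int\zeta x_3\,d\sigma=0$. Write
$\zeta=\sum z_{\ell,m}\varphi_{\ell,m}$ and
$\phi=\phi_0+\sum_{\ell\ge1}b_{\ell,m}r^\ell\varphi_{\ell,m}$, with $\phi_0\in H^1_0(B)$. Then
\begin{equation}\label{blocks}
2\mQ_\om=\int_B|\nabla\phi_0|^2+\sum_{\ell,m}
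\Big((\ell-1)(\ell+2)z_{\ell,m}^2+\ell\,b_{\ell,-m}^2+2\om m\,z_{\ell,m}b_{\ell,-m}\Big).
\end{equation}
In this section we replace the scalar product by the equivalent one in which $z_{\ell,m}^2$ has
weight $(\ell-1)(\ell+2)$ for $\ell\ge2$. This changes gradients by a bounded operator commuting
with $\Delta_{\S^2}$, so Lemma \ref{lem:algebra} is unaffected. Write
$2\mQ_\om(U)=\la L_\om U,U\ra$ with $L_\om=L_0-\om K$. On the block
$(z_{\ell,m},b_{\ell,-m})$ with $\ell\ge2$ and $m\ne0$, $L_0$ is the identity and $K$ has
eigenvalues $\pm1/\om_{\ell,|m|}$. Thus each mode $(\ell,m)$ gives a plane on which
$K=1/\om_{\ell,m}$ and the rotations act with weight $m$.

Let $V$ be the sum of the planes with $\om_{\ell,m}\le4\om_*$, and let $\Pi$ be the projection on
$V^\perp$. On $V$ one has $\ell\le16N$, hence $|v|_N\le CN\|v\|$.

\begin{lemma}\label{lem:range}
For $\om\in[1,2\om_*]$ and $v\in V$ with $s:=N\|v\|\le c$, there is $w(\om,v)\in V^\perp$,
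analytic and equivariant under rotations around the axis, such that
$\Pi\nabla\mL_\om(v+w)=0$ and $|v+w|_N\le Cs$. Moreover
\begin{gather*}
\Psi(\om,v):=\mL_\om(v+w)=\tfrac12\|v\|^2-\tfrac\om2\la Kv,v\ra+\Psi_1(\om,v),\\
|(\om\pa_\om)^i(v\cdot\pa_v)^j\Psi_1|\le Cs\|v\|^2\qquad(i+j\le2).
\end{gather*}
\end{lemma}

\begin{proof}
On $V^\perp$ the operator $L_\om$ has a uniformly bounded inverse. Indeed, for $\ell\ge2$ its
eigenvalues are at least $\frac12$. The term $z_{0,0}^2$ has coefficient $-2$, the variable
$z_{1,0}$ has been removed, and the blocks $(1,\pm1)$ have matrix
$\left(\begin{smallmatrix}0&\pm\om\\ \pm\om&1\end{smallmatrix}\right)$ with $\om\ge1$.
Since $L_\om$ and $\Pi$ commute with $\Delta_{\S^2}$, the bound holds in both norms. By
Lemma \ref{lem:algebra}, $w=-L_\om^{-1}\Pi\nabla\mR(v+w)$ is solved by contraction in
$|\cdot|_N$, with $|w|_N\le Cs^2$.

The same equation gives $\|w\|\le Cs\|v\|$ and $\|\pa_vw\|\le Cs$. From
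$\om Kw=L_0w+\Pi\nabla\mR(v+w)$ we get $\|\om Kw\|\le Cs\|v\|$. Differentiating in $\om$ gives
$(L_\om+\Pi\nabla^2\mR)\pa_\om w=Kw$, so $\|\om\pa_\om w\|\le Cs\|v\|$. The estimates of
$\Psi_1$ now follow from
\[
\Psi_1=\mR(v+w)-\tfrac12\la\nabla\mR(v+w),w\ra,\quad
v\cdot\pa_v\Psi_1=\la\nabla\mR(v+w),v\ra,\quad
\pa_\om\Psi_1=-\tfrac12\la Kw,w\ra .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:crit}
A critical point of $\Psi(\om,v)+\om a$ gives a wave $U=v+w$ with $\mI=a$.
\end{lemma}

\begin{proof}
One has $\pa_\om\Psi=-\mI(U)$, and $U$ is critical for $\mL_\om$ on the hyperplane. Since
$\zeta\in H^5(\S^2)$, the Neumann problem holds classically and $\mF=\lambda x_3$ for some
$\lambda\in\R$. As in \cite{BLL}, we remove $\lambda$ by the invariance under vertical
translations. This invariance gives
\[
0=\int_{\pa\Om}\lambda\frac{x_3}{|x|}\,\nu_3\,dS
=\lambda\int_\Om\frac{x_1^2+x_2^2}{|x|^3}\,dx .
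\]
So $\lambda=0$. We fix the free constant in $\phi$ by \eqref{normal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $s_*=\sqrt{a\om_*^5}\le\sqrt{\e_0}$. For a unit vector $\hat v\in V$ let
$\Lambda(\hat v)=1/\la K\hat v,\hat v\ra\ge\sqrt2$, and consider the open set
$\{\Lambda<\frac32\om_*\}$ of the unit sphere. Put $\om=\Lambda\alpha$ and
$v=\sqrt{2a\Lambda}\,\tau\hat v$, with $|\alpha-1|,|\tau-1|\le\frac14$. Then
$\om\in[1,2\om_*]$ and $N\|v\|\le Cs_*$. By Lemma \ref{lem:range},
\[
\frac{\Psi(\om,v)+\om a}{a\Lambda}=\tau^2(1-\alpha)+\alpha+O(s_*)
\]
in $C^2$ with respect to $(\alpha,\tau)$. The polynomial on the right has a nondegenerate
critical point at $(1,1)$. So, for small $\e_0$, there is a unique nearby critical point
$(\alpha,\tau)=(1,1)+O(s_*)$, depending smoothly and invariantly on $\hat v$. The corresponding
value of $\Psi+\om a$ is an invariant function
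\[
f(\hat v)=a\Lambda(\hat v)(1+O(s_*)),
\]
and the critical points of $f$ give critical points of $\Psi+\om a$.

The set $\{f\le\frac54a\om_*\}$ is compact. Let $j\le\mN(\om_*)$. On the unit sphere of the first
$j$ planes one has $\Lambda\le\om_j$, and on the orthogonal complement of the first $j-1$ planes
one has $\Lambda\ge\om_j$. Hence the minimax levels of $f$ are $c_j=a\om_j(1+O(s_*))$. We can
therefore choose pairwise distinct critical orbits, one at each level $c_j$. On the $j$-th one,
$\Lambda$ and $\om$ equal $\om_j(1+O(s_*))$, and $\|DU\|_\infty\le Cs_*$. Since $v$ is the
projection of $U$ on $V$, the waves belong to distinct orbits.

For the last statement, consider the tuples $(a,(\om^{(j)},v^{(j)})_j)$ such that $a>0$, each
$(\om^{(j)},v^{(j)})$ is critical for $\Psi+\om a$, the orbits of the $v^{(j)}$ are distinct, and
\[
\|v^{(j)}\|^2\le Ca\om_*,\qquad (\om^{(j)}/\om_j-1)^2\le Ca\om_*^5 .
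\]
The orbits of a compact group are separated by finitely many invariant polynomials, so these
tuples form a semianalytic set. We have just proved that $(0,(\om_j,0)_j)$ is in its closure.
Curve selection gives an analytic curve in it, along which $a(t)=c\,t^p(1+O(t))$ with $c>0$.
Then $a^{1/p}$ is an analytic parameter for the curve.
\end{proof}

\section{The linearized operator in the symmetric case}\label{sec:lin}

From now on $\gamma\in(0,\frac12)$ is fixed, $k$ is an integer larger than a constant depending on
$\gamma$, and $\frac12\le\om^2/k\le2-\frac\gamma2$. We use Mercator coordinates
\[
x=(\mu\cos\th,\mu\sin\th,\tanh y),\qquad \mu=1/\cosh y,\qquad d\sigma=\mu^2d\th\,dy .
\]
We put $Y=ky$, and for functions of $Y$ a prime denotes $d/dY$. A \emph{cell} is an interval of
length $1$ in $Y$. In the orthonormal frame of these coordinates,
\[
DU=\Big(\zeta,\ \frac{\zeta_\th}\mu,\ \frac{\zeta_y}\mu,\ \phi_r,\
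\frac{\phi_\th}{r\mu},\ \frac{\phi_y}{r\mu}\Big).
\]
In this frame $\sR$ does not depend on the point, and it is even under the simultaneous change of
sign of the two $y$-components. A bar denotes the mean over $\th$, and $U^\sharp=U-\ov U$.
For $\iota\in\{0,1\}$ we consider the symmetries
\begin{gather}
\zeta\text{ is even and }\phi\text{ is odd in }\th,\quad
\text{both have period }2\pi/k\text{ in }\th,\label{S1}\\
U(\th+\iota\pi/k,-y)=U(\th,y).\label{S2}
\end{gather}
They imply \eqref{normal}. Let $\mU$ be the space of pairs $W$ with $\|W\|<\infty$ and $\ov W=0$
satisfying \eqref{S1}. Let $\mU_\iota$ be its subspace defined by \eqref{S2}.

For fixed $y$, a pair reduces to a \emph{section} $u=(\xi(\th),\psi(r,\th))$. Set
\[
|u|^2=\ov{\xi^2}+\int_0^1\ov{\psi^2}\,dr,\qquad
\sK(u)=2\,\ov{\xi^2}-\int_0^1r^2\,\ov{\psi_r^2}\,dr+2\om\,\ov{\psi(1,\cdot)\xi_\th}.
\]
Then $\mL_\om(U)=2\pi\int\sL\,dy$, where
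\begin{equation}\label{def.L}
\sL(\mu,U,U_y)=\tfrac12\big(|U_y|^2+|U_\th|^2-\mu^2\sK(U)\big)+\mu^2\,\ov{\sR(DU)} .
\end{equation}
Note that $\sK$ does not depend on $y$.

\begin{lemma}\label{lem:section}
Let $\lambda>1$ solve $\lambda(\lambda-1)(\lambda+2)=\om^2k^2$, let $\Lambda=\lambda(\lambda+1)$,
and let $u_1$ be the positive multiple of
\[
\big(\cos k\th,\ -\om k\lambda^{-1}r^\lambda\sin k\th\big)
\]
with $|u_1|=1/k$. On the sections of zero mean satisfying \eqref{S1}, $u_1$ is an eigenvector of
the form $\sK$ with eigenvalue $\Lambda$, and $(\om^2/k)^{2/3}\le\Lambda/k^2\le2$. For $u\perp u_1$,
\[
|u_\th|^2-\mu^2\sK(u)\asymp|u_\th|^2+\mu^2\int_0^1r^2\,\ov{\psi_r^2}\,dr .
\]
\end{lemma}

\begin{proof}
The form $\sK$ splits along the harmonics $m=k,2k,\dots$ in $\th$. Let $\lambda_m$ solve
$\lambda_m(\lambda_m-1)(\lambda_m+2)=\om^2m^2$. An integration by parts in $r$ shows that
$(\cos m\th,-\om m\lambda_m^{-1}r^{\lambda_m}\sin m\th)$ is an eigenvector, with eigenvalue
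$\Lambda_m=\lambda_m(\lambda_m+1)$. Moreover $\lambda_m^3\le\om^2m^2\le\Lambda_m^{3/2}$.

In each harmonic, $\sK\le0$ on the hyperplane $\xi=0$. So $\sK$ has at most one positive
direction, and $\sK\le0$ on the orthogonal complement of the eigenvector. For $m\ge2k$ we have
$(\lambda_m/m)^3\le\om^2/m\le1-\gamma/4$, hence $\Lambda_m\le(1-c)m^2$. Therefore
$|u_\th|^2-\mu^2\sK(u)\ge c|u_\th|^2$ for $u\perp u_1$.

Finally, $\psi(1)^2\le\int_0^1(\psi^2+2r|\psi\psi_r|)\,dr$ and $\om^2\le2k$ give
\[
\big|2\om\,\ov{\psi(1,\cdot)\xi_\th}\big|\le\frac12\int_0^1r^2\,\ov{\psi_r^2}\,dr+C|u_\th|^2 .
\]
This gives the upper bound, and also
$|u_\th|^2-\mu^2\sK(u)\ge\frac12\mu^2\int r^2\ov{\psi_r^2}\,dr-C|u_\th|^2$.
A convex combination of the two lower bounds concludes the proof.
\end{proof}

We decompose $W\in\mU$ as $W=v(Y)u_1+W^\perp$, with $W^\perp\perp u_1$ for every $y$, and we set
\[
\se(W)=\mu^2\,\ov{|DW|^2}\asymp v'^2+v^2+\se(W^\perp),\qquad q(Y)=\Lambda\mu^2/k^2-1 .
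\]
The function $q$ is even and decreasing in $|Y|$, and $|q'|\le C/k$. Let $\mathcal B_0$ be the
symmetric bilinear form of $\frac k\pi\mQ_\om$ on $\mU$. By Lemma \ref{lem:section} and
$k|W|\le|W_\th|$, for every bounded Lipschitz function $w(Y)$,
\begin{equation}\label{B0}
\mathcal B_0(W,w^2W)=\int w^2\big(v'^2-qv^2+\mathsf Q\big)\,dY+O\Big(\int|ww'|\,\se(W)\,dY\Big),
\qquad \mathsf Q\asymp\se(W^\perp).
\end{equation}
The two components of $W$ are not coupled by $\mathcal B_0$. We fix once and for all
$\kappa\in(0,1)$, depending only on $\gamma$, such that
\begin{equation}\label{coerc}
\mathcal B_0(W,w^2W^\perp)\ge c\int w^2\se(W^\perp)\,dY\qquad\text{whenever }|w'|\le\kappa w .
\end{equation}

\section{Elliptic estimates}\label{sec:ell}

The \emph{size} of a solution is
\[
s=\|\zeta\|_\infty+\|\nabla\zeta\|_\infty+k^{-1}\|\nabla^2\zeta\|_\infty
+k^{-3/2}[\nabla^2\zeta]_{C^{1/2}},
\]
and its \emph{energy} is $E=\|U\|^2$. We call \emph{admissible} a solution satisfying
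\eqref{S1}, \eqref{S2} and
\begin{equation}\label{adm}
1-\kappa^2/8<\om^2/k<2-\gamma/2,\qquad 0<s<s_1 ,
\end{equation}
where $s_1$ is a sufficiently small constant depending on $\gamma$. Sections
\ref{sec:ell}--\ref{sec:conc} deal with admissible solutions.

\begin{lemma}\label{lem:ell}
$(i)$ The function $DU$ is of class $C^1$ on $\S^2$, and
\[
\|DU\|_\infty\asymp s,\qquad \|\nabla DU\|_\infty\le Cks,\qquad \|\zeta\|_{C^{3,1/2}}\le Ck^{5/2}s.
\]

$(ii)$ One has $E\asymp\om\mI$ and $cs^2/k^2\le E\le Cs^2$. In particular $U^\sharp\ne0$.

$(iii)$ Let $P=\ov\zeta_y+\mu\,\ov{\pa_{p_y}\sR(DU)}$, where $p_y$ is the $y$-component of $p$.
Then
\[
|\zeta|+|P|/\mu\le CE^{1/4},\qquad |D\ov U|\le C\big(E^{1/4}+\ov{|DU^\sharp|^2}\big).
\]
\end{lemma}

\begin{proof}
$(i)$ Fix $x_0\in\ov B$ and let $w=\exp(-ck|x-x_0|)$. The function $\phi$ vanishes on the half
planes $\th\in\frac\pi k\mathbb Z$. Integrating along arcs of parallels, and then using the trace
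inequality, we get
\[
k\|w\phi\|_{L^2(B)}+k^{1/2}\|w\phi\|_{L^2(\S^2)}\le C\|w\nabla\phi\|_{L^2(B)} .
\]
For small $c$, testing the equation of $\phi$ with $w^2\phi$ therefore gives
\[
\|w\nabla\phi\|_{L^2(B)}^2\le C\om^2s^2k^{-1}\|w\|^2_{L^2(\S^2)}
\le C\om^2s^2k^{-3}\exp(-ck(1-|x_0|)).
\]
After a dilation by $k$, $\pa\Om$ is locally a graph with bounded $C^{2,1/2}$ norm. So local
Schauder estimates for the Neumann problem give, at distance $d$ from $\pa\Om$,
\[
|\nabla\Phi|+k^{-1}|\nabla^2\Phi|+k^{-3/2}[\nabla^2\Phi]_{C^{1/2},\mathrm{loc}}
\le C\om s\exp(-ckd).
\]
Integrating in $r$ and using $\om^2\le2k$, we obtain the upper bounds for $DU$ and $\nabla DU$.

By the last line of \eqref{syst}, $H_\Om-2$ is $O(ks)$ in the $C^{1,1/2}$ norm scaled to balls of
radius $1/k$. We differentiate this equation along the generators of $SO(3)$ and apply Schauder
estimates in those balls. This bounds $\nabla\zeta$ by $Cs$ in the scaled $C^{2,1/2}$ norm.
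Interpolating between this norm and $\|\nabla\zeta\|_\infty$ gives
$s\le\frac12s+C\|DU\|_\infty$.

$(ii)$ By symmetry $\zeta$ has no harmonics of degree $1$. We test the equation with $U$, after
reversing the sign of the coefficient $z_{0,0}$. By \eqref{blocks} this gives
\[
\sum|(\ell-1)(\ell+2)|z_{\ell,m}^2+\int_B|\nabla\phi|^2=2\om\mI+O(sE),
\]
whence $E\asymp\om\mI$. By $(i)$, $|DU|\ge cs$ on some ball of radius $c/k$, so $E\ge cs^2/k^2$.

$(iii)$ The bound for $\zeta$ follows by interpolation between its $L^2$ and Lipschitz norms.
Testing the equation with functions of $y$ gives $P_y=\mu^2\,\ov{(-2\zeta+\pa_z\sR(DU))}$.
We integrate from the nearest pole, where $P$ vanishes. The polar cap has area $O(\mu^2)$, so
$|P|\le C\mu\sqrt E$. Finally we expand $\pa_{p_y}\sR$ around $D\ov U$. The linear term has zero
mean, and $\sR$ is even in the $y$-components. Hence
$P/\mu=(1+O(s))\,\ov\zeta_y/\mu+O(\ov{|DU^\sharp|^2})$.
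\end{proof}

\section{The amplitude equation and the index}\label{sec:ode}

Given an admissible solution $U$, we define on $\mU$ the symmetric form
\[
\mathcal B(W,\tilde W)=\mathcal B_0(W,\tilde W)+\int\mu^2\,\ov{\la\mathsf b\,DW,D\tilde W\ra}\,dY,
\qquad \mathsf b=\int_0^1\sR''(D\ov U+t\,DU^\sharp)\,dt .
\]
Let $b(Y)=\sup_\th\|\mathsf b\|$. Then $b\le C\sup_\th(|D\ov U|+|DU^\sharp|)\le Cs$. We have
$\mathsf b\,DU^\sharp=\sR'(DU)-\sR'(D\ov U)$, and the last term does not depend on $\th$.
So the equation of $U$ gives
\[
U^\sharp\in\ker\mathcal B .
\]
By \eqref{adm} and Lemma \ref{lem:section}, $q(0)>-\kappa^2/8$. We set
$J=\{q\ge-\kappa^2/4\}=[-Y_*,Y_*]$. Then $Y_*\asymp k$, and $\mu\ge\frac12$ on $J$.

\begin{lemma}\label{lem:agmon}
There is $c_1>0$ such that the following holds. Let $d\in(0,1]$, and let $I$ be an interval or a
half line on which $q\le-d$ and $b\le c_1d$. Then
\[
\int_I\big(\exp(c_1d\operatorname{dist}(Y,\pa I))-1\big)^2\se(U^\sharp)\,dY
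\le C\int_I\se(U^\sharp)\,dY .
\]
In particular,
\begin{equation}\label{polar}
|DU^\sharp|\le C\exp(-ck)\qquad\text{where }q\le-\kappa^2/5 .
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be a bounded truncation of the function in brackets, extended by zero outside $I$. Then
$|w'|\le c_1d(w+1)$. From $\mathcal B(U^\sharp,w^2U^\sharp)=0$ and \eqref{B0} we get
$cd\int w^2\se\le Cc_1d\int w(w+1)\se$. For small $c_1$ this proves the first claim.

We apply it to the two half lines $\{q\le-\kappa^2/8\}$. The set $\{q\le-\kappa^2/6\}$ is at
distance at least $ck$ from their end points, so the $L^2$ norm of $DU^\sharp$ on it is
exponentially small. The Lipschitz bound in Lemma \ref{lem:ell}$(i)$ then gives \eqref{polar}.
\end{proof}

Now let $W=vu_1+W^\perp$ be any element of $\ker\mathcal B$. Define $f_0(Y),f_1(Y)$ by
\[
\mu^2\,\ov{\la\mathsf b\,DW,D(\chi u_1)\ra}=f_0\chi+f_1\chi'\qquad\text{for all }\chi(Y).
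\]
Then $|f_0|+|f_1|\le Cs\sqrt{\se(W)}$. The function $v_1:=v'+f_1$ is continuous, and
\begin{equation}\label{ode}
v'=v_1-f_1,\qquad v_1'=-qv+f_0 .
\end{equation}
We set $\rho=(v^2+v_1^2)^{1/2}$.

\begin{lemma}\label{lem:harnack}
Let $W\in\ker\mathcal B$ and $Y_0\in J$. If $\rho(Y_0)=0$, then $W=0$. If $I\subset J$ is a cell
containing $Y_0$, then
\begin{gather}
\int_I\se(W)\asymp\int_Iv^2\asymp\rho(Y_0)^2,\qquad
\int_I\se(W^\perp)\le Cs^2\rho(Y_0)^2,\label{harnack}\\
\int_I(v'^2+qv^2)=(v_1^2+qv^2)(Y_0)+O\big((s+k^{-1})\rho(Y_0)^2\big).\label{first.int}
\end{gather}
\end{lemma}

\begin{proof}
Let $w=\exp(-\kappa|Y-Y_0|)$ on $J$, extended by constants on the two sides of $J$. Put
$M^2=\int w^2\se(W)\,dY$. Testing with $w^2W^\perp$ and using \eqref{coerc}, we get
\begin{equation}\label{slave}
\int w^2\se(W^\perp)\,dY\le Cs^2M^2 .
\end{equation}
Consider \eqref{ode} with $f_0=f_1=0$ on $J$. The quantity $v_1^2+(q+\kappa^2/2)v^2$ is
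comparable to $\rho^2$, and its derivative is $\kappa^2vv_1+q'v^2$. So its logarithmic derivative
is at most $\kappa+C/k$ in modulus, and the fundamental matrix is bounded by
$C\exp(\frac34\kappa|Y-\tilde Y|)$. Duhamel's formula and Young's inequality give
\[
\|w\rho\|_{L^2(J)}\le C\rho(Y_0)+CsM .
\]

Next let $\chi$ vanish for $Y\le Y_*-1$ and equal $1$ for $Y\ge Y_*$. On its support
$q\le-\kappa^2/8$. Testing \eqref{ode} with $\chi^2v$ gives
\[
\int_{Y_*}^\infty(v'^2+v^2)\le C\int_{Y_*-1}^{Y_*}v^2+Cs^2\int_{Y_*-1}^\infty\se(W).
\]
On this half line $w\asymp w(Y_*)$, and the same argument applies for $Y\le-Y_*$. Adding these
estimates to \eqref{slave}, we find $M\le C\rho(Y_0)+CsM$. Hence $M\le C\rho(Y_0)$.

This proves the first claim and the upper bounds in \eqref{harnack}. It also shows that
$\|f_0\|_{L^2(I)}+\|f_1\|_{L^2(I)}\le Cs\rho(Y_0)$. So $v$ differs by $O((s+k^{-1})\rho(Y_0))$ in
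$H^1(I)$ from the solution of $\tilde v''+q(Y_0)\tilde v=0$ with data $(v,v_1)(Y_0)$. The lower
bounds and \eqref{first.int} follow.
\end{proof}

We call \emph{index} of an admissible solution the Morse index $j$ of $\mathcal B$ on
$\mU_\iota$. We call \emph{sign} of the solution the sign of $v(0)+v_1(0)$, computed for
$W=U^\sharp$.

\begin{lemma}\label{lem:index}
The sign is never zero. The index and the sign are locally constant on the set of admissible
solutions, in the topology of $(\om,\zeta)\in\R\times C^{2,1/2}$. If $\ell=k+\iota+2j$, then
\begin{equation}\label{om.conf}
|\om/\om_{\ell,k}-1|\le Cs .
\end{equation}
In particular $j\le k$.
\end{lemma}

\begin{proof}
The form $\mathcal B$ is invariant under the symmetry \eqref{S2}. So an element of the kernel of
its restriction to $\mU_\iota$ is in $\ker\mathcal B$. For such an element, $v$ is even and $v_1$
is odd if $\iota=0$, and the opposite holds if $\iota=1$. Thus $|v(0)+v_1(0)|=\rho(0)$. By
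Lemma \ref{lem:harnack}, this linear functional is injective on the kernel, which is therefore
spanned by $U^\sharp$.

The form $\mathcal B$ is the sum of a coercive form and a compact one, and it depends continuously
on the solution. Since its kernel on $\mU_\iota$ has constant dimension, the index is locally
constant. The sign is locally constant by continuity.

With $\tau=Cs$, the form $\frac{2\pi}k\mathcal B$ lies between the two forms
\[
(1\pm\tau)\Big(\int_{\S^2}|\nabla_{\S^2}\xi|^2+\int_B|\nabla\psi|^2\Big)
-2\int_{\S^2}\xi^2-2\om\int_{\S^2}\psi\,\mM\xi,\qquad W=(\xi,\psi).
\]
After minimizing in $\psi$, these become diagonal in spherical harmonics, with entries
\[
(1\pm\tau)\,l(l+1)-2-\frac{\om^2m^2}{(1\pm\tau)\,l},\qquad m=k,2k,\dots,\quad l\ge m .
\]
The entries with $m\ge2k$ are positive by \eqref{adm}. Those with $m=k$ occur for
$l=k+\iota,k+\iota+2,\dots$, and they increase with $l$. Since $\mathcal B$ has exactly $j$
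negative directions and a nontrivial kernel, the entry with $l=\ell$ is nonpositive for the lower
form and nonnegative for the upper form. This is \eqref{om.conf}. Together with \eqref{adm} it
gives $\ell\le2k$.
\end{proof}

\section{The momentum flux}\label{sec:flux}

From now on $v,v_1,\rho,f_0,f_1$ refer to $W=U^\sharp$. We write $\se=\se(U^\sharp)$ and
$\se^\perp=\se(U^\perp)$, where $U^\perp=(U^\sharp)^\perp$.

\begin{lemma}\label{lem:flux}
There is a function $\sH\in C^1(J)$ such that
\begin{align}
\sH&=\tfrac12(v'^2+qv^2)+O(\se^\perp+s\se),\label{H1}\\
-k\sH'&=\tanh y\,\big((1+q)v^2+O(\se^\perp+s\se)\big)+O(E^{1/4}\se).\label{H2}
\end{align}
Moreover $|\sH|\le CE$ on $J$.
\end{lemma}

\begin{proof}
Let $\sH_1=\pa_{U_y}\sL[U_y]-\sL$, with $\sL$ as in \eqref{def.L}. Testing the equation with
$\chi(y)U_y$ gives $\pa_y\sH_1=-\mu_y\pa_\mu\sL$.

We now subtract the contribution of the mean surface $z=\ov\zeta$. Let $\sL^0(\mu,z,z_y)$ be the
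restriction of $\sL$ to pairs $(z(y),0)$. The function $P$ of Lemma \ref{lem:ell} is
$\pa_{U_y}\sL[(1,0)]$, and $P_y=\pa_U\sL[(1,0)]$. Since $\sL^0$ is uniformly convex in its last
argument near zero, we can define $p(y)$ by $\sL^0_p(\mu,z,p)=P$. Then $|z|+|p|\le CE^{1/4}$ and
$|z|+|p|\le Cs$. Set
\[
\sH=\sH_1-\big(pP-\sL^0(\mu,z,p)\big).
\]
With $\sL^0$ evaluated at $(\mu,z,p)$, we get
\begin{equation}\label{Hy}
\pa_y\sH=-\mu_y(\pa_\mu\sL-\sL^0_\mu)-p\,(P_y-\sL^0_z)+\sL^0_z\,(z_y-p).
\end{equation}

We expand all the terms around $\ov U$. The terms linear in $U^\sharp$ have zero mean, and the
second derivatives of $\sR$ are $O(s)$. First, $P=\sL^0_p(\mu,z,z_y)+O(\se)$, so $z_y-p=O(\se)$.
Consequently $P_y-\sL^0_z=O(\se)$, and
\[
\pa_\mu\sL-\sL^0_\mu=-\mu\sK(U^\sharp)+O(s\se),\qquad
\sH=\tfrac12\big(|U^\sharp_y|^2-|U^\sharp_\th|^2+\mu^2\sK(U^\sharp)\big)+O(s\se).
\]
By Lemma \ref{lem:section}, $\mu^2\sK(U^\sharp)=(1+q)v^2+O(\se^\perp)$. This gives \eqref{H1}.
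Since $\mu_y=-\mu\tanh y$ and $|\sL^0_z|\le C(|z|+|p|)$, \eqref{Hy} gives \eqref{H2}.

Finally, $|\sH|+|\pa_y\sH|\le C\se$ and $\int\se\,dy\le E$, and $J$ has length at least $c$ in
the variable $y$. Hence $|\sH|\le CE$.
\end{proof}

Averaging \eqref{H1} over a cell and using Lemma \ref{lem:harnack}, we obtain on $J$
\begin{equation}\label{H3}
2\sH=v_1^2+qv^2+O\big((s+k^{-1})\rho^2\big).
\end{equation}

\section{Exclusion of concentration}\label{sec:conc}

We first show that, if the energy is very small compared with the size, then the amplitude is
large at a point where $q$ is negative.

\begin{lemma}\label{lem:nls}
There exist $c_2>0$ and $s_2\in(0,s_1)$ such that, if $s\le s_2$ and $E\le s^{20}$, there is
$Y_0\ge0$ with
\[
\rho(Y_0)\ge c_2s,\qquad -\kappa^2/5\le q(Y_0)\le-c_2s^2 .
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:ell} and \ref{lem:flux},
\begin{equation}\label{tiny}
k\ge cs^{-9},\qquad |\zeta|+|P|\le Cs^5,\qquad |D\ov U|\le Cs^2,\qquad |\sH|\le Cs^{20}.
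\end{equation}
So $|DU^\sharp|\ge cs$ at some point, and by symmetry we may assume that its coordinate $Y_0$ is
nonnegative. By \eqref{polar}, $q(Y_0)\ge-\kappa^2/5$. The Lipschitz bound, the periodicity in
$\th$ and \eqref{harnack} give $\rho(Y_0)\ge cs$.

Suppose by contradiction that $q(Y_0)\ge-o(s^2)$ along a sequence of solutions with $s\to0$. By
\eqref{H3} and \eqref{tiny}, we have $q(Y_0)=O(s)$ and $|v(Y_0)|\ge cs$. For the same reason,
\begin{equation}\label{zeros}
|v_1|\le Cs^{10}\quad\text{at every zero of $v$ in $J$.}
\end{equation}
We shall find a zero violating \eqref{zeros}. Below, norms on a cell are taken with respect to
$dY$ and the mean over $\th$.

\smallskip
\emph{Step 1. The forcing is cubic.} Write $DU=D(vu_1)+\Theta$, with $\Theta=D\ov U+DU^\perp$.
On each cell in $J$ both terms are $O(s)$ in $L^\infty$, and $\Theta=O(s^2)$ in $L^2$ by
\eqref{harnack} and \eqref{tiny}. Hence, in $L^1$ on each cell,
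\begin{equation}\label{expansion}
\sR'(DU)=\sR_3'(D(vu_1))+\sR_3''(D(vu_1))\,\Theta+\sR_4'(D(vu_1))+O(s^4).
\end{equation}
The functions $f_0,f_1$ are obtained by pairing $\sR'(DU)$ with terms of harmonic $k$. The first
term on the right contains only the harmonics $0$ and $2k$, so it does not contribute. Thus
$f_0,f_1=O(s^3)$ in $L^1$ on each cell.

\smallskip
\emph{Step 2. Rescaling.} Let $\epsilon^2=s^2+\max\{q(Y_0),0\}\to0$, and set
\[
\mathsf v(T)=\frac{v(Y_0+T/\epsilon)}s,\qquad
\mathsf v_1(T)=\frac{v_1(Y_0+T/\epsilon)}{s\epsilon}.
\]
We work on bounded intervals of $T$, and we pass to subsequences when needed. Since
$|q'|\le Cs^9$, $q/\epsilon^2$ converges uniformly to a constant $\tilde q\in[0,1]$. The function
$\mathsf v$ is bounded. By \eqref{ode} and Step 1, the increments of $\mathsf v_1$ over intervals
of length $h$ are $O(h+\epsilon)$, and $d\mathsf v/dT-\mathsf v_1\to0$ in $L^1$. So
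$\mathsf v_1$ is bounded too, and $(\mathsf v,\mathsf v_1)$ converges locally uniformly to
$(\mathsf v_\infty,d\mathsf v_\infty/dT)$, with $\mathsf v_\infty(0)\ne0$.

Moreover $v'=O(s\epsilon)$ in $L^1$ on the corresponding cells. As $|v'|\le Cs$, we get
$v'=o(s)$ in $L^2$, uniformly on these cells.

\smallskip
\emph{Step 3. The cubic term.} For a section $u$, let $du$ be the value of $D$ on $u$ regarded as
independent of $y$. Define
\[
\Xi(u)=\tfrac12\big(|u_\th|^2-\mu^2\sK(u)\big)
+\mu^2\,\ov{\sR_3'(du_1)[du]}+\mu^2\,\ov{\sR_4(du_1)} .
\]
By Lemma \ref{lem:section}, $\Xi$ has a unique minimizer $u_2(y)$ among the sections of zero mean
satisfying \eqref{S1} and $u\perp u_1$. Let $\mathsf m(y)$ be the minimum. On $J$, both
$\mathsf m$ and $du_2\in L^2$ are bounded together with their $y$-derivatives, and
\[
\mathsf m=\mu^2\Big(\tfrac12\,\ov{\sR_3'(du_1)[du_2]}+\ov{\sR_4(du_1)}\Big).
\]

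Let $I$ be one of the cells of Step 2, and let $\alpha$ be the value of $v$ at its centre. By
Step 2, the function
\[
G=\sR'(DU)-\alpha^2\sR_3'(du_1)
\]
is $o(s^2)$ in $L^2$ on each fixed neighbourhood of $I$. It is $O(s^2)$ on all of $J$. Since $\sR$
is even in the $y$-components, the $y$-components of $\sR_3'(du_1)$ vanish. The definition of $P$
and \eqref{tiny} then give $D\ov U=o(s^2)$ in $L^2(I)$.

Next let $W=U^\perp-\alpha^2u_2$. For test functions $\tilde W\perp u_1$ supported in $J$, the
equations of $U$ and $u_2$ give
\[
\mathcal B_0(W,\tilde W)=-\int\Big(\mu^2\,\ov{\la G,D\tilde W\ra}
+\alpha^2\la\pa_yu_2,\tilde W_y\ra\Big)dY,\qquad |\pa_yu_2|\le C/k .
\]
We take $\tilde W=w^2W$, with
$w=(\exp(-\kappa\operatorname{dist}(Y,I))-\exp(-\kappa\sqrt k))_+$. Then \eqref{coerc} holds for
$W$ up to an error $O(s^4\exp(-\kappa\sqrt k))$, and we obtain $DW=o(s^2)$ in $L^2(I)$.

Thus $\Theta=\alpha^2du_2+o(s^2)$ in $L^2(I)$. We insert this in \eqref{expansion}, pair with
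$\mu^2du_1$, and use the homogeneity of $\sR_3$ and $\sR_4$. The result is
\begin{equation}\label{cubic}
f_0=\alpha^3\mu^2\Big(2\,\ov{\sR_3'(du_1)[du_2]}+4\,\ov{\sR_4(du_1)}\Big)+o(s^3)
=4\mathsf m\,v^3+o(s^3)
\end{equation}
in $L^1(I)$, uniformly in $I$.

\smallskip
\emph{Step 4. The sign of $\mathsf m$.} Put $X=k\th$ and $Z=(k/\mu)\log r$, and write sections as
$u=((\mu/k)\tilde\xi,(\mu/k)^{1/2}\tilde\psi)$. Since $q\to0$ and $k\to\infty$, we have
$\lambda\mu/k\to1$ and $\om^2\mu^3/k\to1$. So $u_1$ corresponds in the limit to
\[
A(\cos X,\,-e^Z\sin X),\qquad A=2/(\sqrt3\,\mu).
\]
The component $z$ of $du_1$ is $O(1/k)$. By \eqref{def.R}, the limits of $\sR_3$ and $\sR_4$ are
\[
-\tilde\xi_X\int_{-\infty}^0\tilde\psi_X\tilde\psi_Z\,dZ,\qquad
\frac12\tilde\xi_X^2\int_{-\infty}^0\tilde\psi_Z^2\,dZ-\frac18\tilde\xi_X^4 .
\]
For the section $u$ corresponding to $A^2(h\cos2X,\,g(Z)\sin2X)$, with $h\in\R$, the quotient
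$\Xi(u)/(\mu^2A^4)$ therefore tends to
\[
\Big[h^2+hg(0)+\frac14\int_{-\infty}^0(g_Z^2+4g^2)\,dZ\Big]
+\Big[\frac h4-\frac{g(0)}4+\frac34\int_{-\infty}^0ge^Z\,dZ\Big]
+\Big[\frac3{32}-\frac3{64}\Big].
\]
Choose $h=-\frac14$ and $g=\frac34e^{2Z}-\frac12e^Z$. The three brackets are then
$\frac1{16}$, $-\frac18$ and $\frac3{64}$, with sum $-\frac1{64}$. Hence
$\limsup\mathsf m<0$. (The value $-\frac1{64}$ agrees with the expansion of the speed of
Crapper's waves \cite{Cr}.)

\smallskip
\emph{Step 5. Conclusion.} By \eqref{ode} and \eqref{cubic},
\[
\frac{d^2\mathsf v_\infty}{dT^2}+\tilde q\,\mathsf v_\infty+\tilde b\,\mathsf v_\infty^3=0,\qquad
\tilde b=\lim4|\mathsf m|s^2/\epsilon^2 .
\]
Here $\tilde q,\tilde b\ge0$, and they are not both zero because
$\tilde q+\lim s^2/\epsilon^2=1$. Every nontrivial solution of this equation has a simple zero.
So $v$ has a zero at which $|v_1|\ge cs\epsilon\ge cs^2$, and this contradicts \eqref{zeros}.
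\end{proof}

The next proposition is the a priori estimate on which Theorem \ref{thm:single} rests.

\begin{proposition}\label{prop:apriori}
There is $s_3\in(0,s_2]$ such that for every $s\in(0,s_3]$ there is $c_s>0$, independent of $k$,
with the following property. Every admissible solution of size $s$ and index $j$ satisfies
\[
kE\ge c_s(j+1).
\]
\end{proposition}

\begin{proof}
In this proof $c_s,C_s$ denote constants depending on $s$ and $\gamma$. Since $j\le k$, we may
assume $E\le s^{20}$. Let $Y_0$ be given by Lemma \ref{lem:nls}, and let $d=c_2s^2/2$. Choose
$\theta=cd$ such that $q$ varies by at most $d$ over intervals of length $2\theta k$.

We call a cell $[i,i+1]$, $i\in\mathbb Z$, \emph{large} if $\int_i^{i+1}\se\ge d^4$, and
\emph{small} otherwise. Let $n_*$ be the number of large cells. Then
\begin{equation}\label{nstar}
kE\ge d^4n_* .
\end{equation}
By \eqref{polar}, the large cells lie in $J$. By \eqref{harnack}, a cell containing $Y_0$ is
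large. On a small cell, \eqref{polar} or the Lipschitz bound gives $|DU^\sharp|\le C\sqrt s\,d$.
Hence, by Lemma \ref{lem:ell}$(iii)$,
\begin{equation}\label{small.b}
b\le C(\sqrt s\,d+s^5)\le C\sqrt s\,d\le c_1d\qquad\text{on small cells,}
\end{equation}
provided $s_3$ is small. By \eqref{nstar}, it is enough to prove that $n_*\ge c_s(j+1)$.

\smallskip
\emph{Case 1: $Y_0\le2\theta k$.} Then $q\le-d$ everywhere. Consider the subspace of
$\mU_\iota$ formed by the pairs $W$ whose amplitude has zero integral over each large cell. Its
codimension is at most $n_*$. By \eqref{B0} and \eqref{small.b}, a small cell contributes at least
$cd\int\se(W)$ to $\mathcal B(W,W)$. By Poincar\'e's inequality, a large cell contributes at least
$(c-Cs)\int\se(W)$. So $\mathcal B$ is positive definite on this subspace. Since $\mathcal B$ has
$j$ negative directions and a nontrivial kernel, $j+1\le n_*$.

\smallskip
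\emph{Case 2: $Y_0>2\theta k$.} For $Y\ge Y_0-\theta k$ we have $q\le-d$ and
$\tanh y\ge c\theta$. Also $E^{1/4}\le s^5$ is much smaller than $\theta$. So \eqref{H2} and
\eqref{harnack} give
\[
\sH(i)-\sH(i+1)\ge\frac{c\theta}k\int_i^{i+1}\se\qquad
\text{if }[i,i+1]\subset[Y_0-\theta k,Y_*].
\]
At the last integer point of $J$ we have $|\sH|\le C\exp(-ck)$, by \eqref{polar}. This is
negligible with respect to $\theta d^4/k$, because $k\ge cs^{-9}$. Let $n(i)$ be the number of
large cells to the right of $i$. Summing, we find for the integers $i\in[Y_0-\theta k,Y_0]$
\begin{equation}\label{H.lower}
n(i)\ge1,\qquad \sH(i)\ge c_s\,n(i)/k .
\end{equation}

Now consider a maximal run of $L$ consecutive small cells in $[Y_0-\theta k,Y_0]$, with $n$ large
cells to its right. By \eqref{small.b}, Lemma \ref{lem:agmon} applies to this run. If $L\ge C_s$,
it gives $|\sH|\le CL\exp(-c_sL)$ on a cell in the middle of the run. Comparing with
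\eqref{H.lower}, we get in any case
\[
L\le C_s\log(Ck/n),
\]
where $C$ is so large that the logarithm is at least $1$ for all $n\le n_*$. Different maximal
runs have different values of $n$. Therefore
\[
\theta k-2\le n_*+C_s\sum_{n=1}^{n_*}\log\frac{Ck}n\le C_s\,n_*\log\frac{Ck}{n_*}.
\]
Since $\theta k\ge4$ and $t\log(C/t)\to0$ as $t\to0$, this implies $n_*\ge c_sk$. As $j\le k$,
the proof is complete.
\end{proof}

\section{Continuation of the branches}\label{sec:cont}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Let $k=m$, and write $\ell=k+\iota+2j$ with $\iota\in\{0,1\}$. For large $m_*$ we have
$1\le\om_{\ell,k}^2/k\le2-\frac34\gamma$. Fix $s\le s_3$, depending only on $\gamma$ and $\delta$,
so small that every admissible solution of index $j$ and size at most $s$ has the following two
properties: it satisfies the estimate of the theorem, and $\om^2/k$ lies in a fixed compact subset
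of the interval in \eqref{adm}. This is possible by \eqref{om.conf}.

Let $a_0=\e(\ell-k+1)\om_{\ell,k}^{-3}$. Let $\mZ$ be the set of admissible solutions with index
$j$, positive sign, size at most $s$ and $\mI\le a_0$. On $\mZ$,
\[
kE\le Ck\om\,a_0\le C\e(j+1).
\]
For small $\e$, Proposition \ref{prop:apriori} shows that no point of $\mZ$ has size exactly $s$.
Hence, by Lemmas \ref{lem:ell} and \ref{lem:index}, for each $a_1\in(0,a_0)$ the set
$\mZ\cap\{\mI\ge a_1\}$ is compact, and it is relatively open in the set of symmetric solutions
with $a_1\le\mI\le a_0$.

We regard $\mF$ in \eqref{def.F} as a map from an open subset of $\R\times C^{2,1/2}(\S^2)$ to
$C^{1/2}(\S^2)$, both spaces being restricted by the symmetries of $\zeta$ in \eqref{S1} and
\eqref{S2}. This map is smooth. The mean curvature is a quasilinear elliptic operator, and the
terms containing $\Phi$ take values in $C^{1,1/2}$. So $\pa_\zeta\mF$ is Fredholm of index zero,
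and so is the map $(\om,\zeta)\mapsto(\mF,\mI)$.

At $\zeta=0$, the operator $\pa_\zeta\mF$ multiplies a spherical harmonic of degree $l\ge1$ and
order $m'$ by $(l-1)(l+2)-\om^2m'^2/l$, and it multiplies constants by $-2$. In the symmetry class
and for $\om=\om_{\ell,k}$, this vanishes only for $(l,m')=(\ell,k)$, and it does so transversally
in $\om$. By \cite{CR}, the nontrivial solutions near $(\om_{\ell,k},0)$ form a smooth curve with
$\zeta=\tau\varphi_{\ell,k}+O(\tau^2)$, along which $\mI=c\tau^2+O(\tau^3)$, with $c>0$ depending
on the mode. For small $\tau\neq0$ the differential of $\mF$ is onto, and its kernel is the
tangent to the curve. These solutions have index $j$, by \eqref{om.conf}. The rotation by $\pi/k$
exchanges the two halves of the curve and reverses the sign. So exactly one half lies in $\mZ$.

If $\mI\to0$ in $\mZ$, then the size tends to zero by Lemma \ref{lem:ell}$(ii)$, and
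$\om\to\om_{\ell,k}$ by \eqref{om.conf}. Thus, for small $a_1$, the set $\mZ$ has exactly one
point with $\mI=a_1$, and it is a regular point of $(\mF,\mI)$.

Let $\mC_{\ell,m}$ be the component of $\mZ$ containing the half curve, and suppose that it misses
$\{\mI=a_0\}$. By the separation lemma, there is a compact, relatively open subset $\mathcal K$ of
$\mZ\cap\{\mI\ge a_1\}$ which contains the point with $\mI=a_1$ and misses $\{\mI=a_0\}$. Choose
an open neighbourhood $O$ of $\mathcal K$ such that $(\mF,\mI)$ is proper on $\ov O$, and such
that $\ov O$ contains no other solution with $a_1\le\mI\le a_0$. Then the segment
$\{0\}\times[a_1,a_0]$ avoids the image of $\pa O$. But its two end points are regular values,
with one and zero preimages in $O$ respectively. This contradicts the invariance of the degree.
So $\mI$ takes on $\mC_{\ell,m}$ every value in $(0,a_0]$.

It remains to compare different modes. By Lemma \ref{lem:harnack}, a wave in $\mC_{\ell,m}$ has
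$v\not\equiv0$, so its harmonic $k=m$ does not vanish. Hence $m$ is the order of its group of
rotational symmetries around the axis. If two such waves with the same $m$ differ by a rotation,
then by \eqref{S1} the angle is a multiple of $\pi/m$. Such a rotation preserves the parity of $v$
and the index. So the two waves have the same $\iota$ and $j$, that is, the same $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:count}]
Part $(ii)$ of the theorem follows from Lemma \ref{lem:necessary}.

For the rest, let $\gamma=10^{-3}$, and let $\Sigma$ be the set of modes with
$\ell\ge(1+\gamma)m$ and $\ell^3\le(2-\gamma)m^3$. By \eqref{weyl}, the proportion of the modes
with eigenvalue at most $\om$ that belong to $\Sigma$ tends to
\[
(1+\gamma)^{-5}-(2-\gamma)^{-5/3}>0.679 .
\]
For large modes in $\Sigma$ one has $\ell-m\ge\gamma m\ge\frac\gamma2\om_{\ell,m}^2$. We apply
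Theorem \ref{thm:single} with $\delta'=\min\{\delta/4,10^{-3}\}$ in place of $\delta$. It gives
$\e'>0$ such that all but finitely many modes in $\Sigma$ carry a wave for each
$a<\e'/\om_{\ell,m}$, and different modes give different orbits.

Using the modes in $\Sigma$ with $\om_{\ell,m}\le\om_*/(1+\delta')$ we obtain
Corollary \ref{cor:count}, because $0.679\cdot(1.001)^{-4}>\frac23$.

By \eqref{weyl}, there is $\om_*=\om_*(\delta)$ such that, for $\om_0\ge\om_*$, at least
$c\delta'\om_0^4\ge\om_0^2$ of these modes satisfy $|\om_{\ell,m}/\om_0-1|\le\delta'$. Moreover
$n\le\om_0^2$, because a mode with eigenvalue $\om_0$ is determined by $\ell$, and
$\ell\le\om_0^2$. This proves $(i)$ for $\om_0\ge\om_*$. For $\om_0<\om_*$ we use
Theorem \ref{thm:all}, and we decrease $\e$ so that $\e\le\e_0\om_*^{-5}$,
$C\sqrt{\e\om_*^5}\le\delta$ and $\e\om_*^4\le1$.
\end{proof}

\begin{thebibliography}{99}\small
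\setlength{\itemsep}{0pt}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic
equations}, Princeton University Press, 1982.

\bibitem{BJL} P. Baldi, V. Julin, D.A. La Manna, \emph{Liquid drop with capillarity and rotating
traveling waves}, arXiv:2408.02333.

\bibitem{BLL} P. Baldi, D.A. La Manna, G. La Scala, \emph{Bifurcation from multiple eigenvalues of
rotating traveling waves on a capillary liquid drop}, arXiv:2504.01555.

\bibitem{BBM} T. Barbieri, M. Berti, M. Mazzucchelli, \emph{Equivariant critical point theory and
bifurcation of $3d$ gravity-capillary Stokes waves}, arXiv:2603.27847.

\bibitem{Be} V. Benci, \emph{A geometrical index for the group $S^1$ and some applications to the
study of periodic solutions of ordinary differential equations}, Comm. Pure Appl. Math. 34 (1981),
393--432.

\bibitem{CN} W. Craig, D.P. Nicholls, \emph{Traveling two and three dimensional capillary gravity
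water waves}, SIAM J. Math. Anal. 32 (2000), 323--359.

\bibitem{CR} M.G. Crandall, P.H. Rabinowitz, \emph{Bifurcation from simple eigenvalues},
J. Funct. Anal. 8 (1971), 321--340.

\bibitem{Cr} G.D. Crapper, \emph{An exact solution for progressive capillary waves of arbitrary
amplitude}, J. Fluid Mech. 2 (1957), 532--540.

\bibitem{FMT} P. Felmer, S. Mart\'inez, K. Tanaka, \emph{On the number of positive solutions of
singularly perturbed 1D nonlinear Schr\"odinger equations}, J. Eur. Math. Soc. 8 (2006), 253--268.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, \emph{Elliptic partial differential equations of second
order}, Springer, 2001.

\bibitem{Vort} \emph{Global bifurcation of rotating capillary waves on a two-dimensional drop with
vorticity}, preprint, arXiv:2612.40410.

\bibitem{GM} M.D. Groves, A. Mielke, \emph{A spatial dynamics approach to three-dimensional
gravity-capillary steady water waves}, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001), 83--136.

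\bibitem{HTW} B. Hilder, G. To, E. Wahl\'en, \emph{Global bifurcation of doubly periodic
gravity-capillary waves on Beltrami flows}, arXiv:2607.03282.

\bibitem{LS1} G. La Scala, \emph{Two-dimensional capillary liquid drop: Craig--Sulem formulation on
$\mathbb T^1$ and bifurcations from multiple eigenvalues of rotating waves}, arXiv:2505.11650.

\bibitem{LS2} G. La Scala, \emph{2D capillary liquid drops with constant vorticity: rotating waves
existence and a conditional energetic stability result for rotating circles}, arXiv:2603.05458.

\bibitem{Lo} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES lecture notes, 1965.

\bibitem{Lu} J.C. Luke, \emph{A variational principle for a fluid with a free surface},
J. Fluid Mech. 27 (1967), 395--397.

\bibitem{MaW} J. Mawhin, M. Willem, \emph{Critical point theory and Hamiltonian systems},
Springer, 1989.

\bibitem{MW} G. Moon, Y. Wu, \emph{Global bifurcation of steady surface capillary waves on a 2D
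droplet}, Nonlinearity 39 (2026), 015005.

\bibitem{Mo} J. Moser, \emph{Periodic orbits near an equilibrium and a theorem by Alan Weinstein},
Comm. Pure Appl. Math. 29 (1976), 727--747.

\bibitem{Ra} P.H. Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems},
J. Funct. Anal. 7 (1971), 487--513.

\bibitem{Sm} S. Smale, \emph{An infinite dimensional version of Sard's theorem},
Amer. J. Math. 87 (1965), 861--866.

\bibitem{W} A. Weinstein, \emph{Normal modes for nonlinear Hamiltonian systems},
Invent. Math. 20 (1973), 47--57.

\bibitem{Wh} G.T. Whyburn, \emph{Topological analysis}, Princeton University Press, 1958.

\end{thebibliography}
\end{document}
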